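\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title[Best Constants in the Free Khintchine Inequality]{Best Constants in the Free Khintchine Inequality for Non-even Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best constant in the free Khintchine inequality with matrix coefficients is determined for all real exponents $2<p\le 8$. It equals $2^{1/p}$ for $2<p\le4$ and the $L^p$-norm of a standard semicircular variable for $4\le p\le 8$. It is the same for semicircular systems, circular systems, free symmetries, and the generators of a free group. For semicircular and circular systems the best lower bound in terms of the $\ell^p$-sum of the row and column norms is found for every $p>2$, and the best upper bound also for $0<p\le2$. The upper constant for non-even $p>8$ is left open.
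\end{abstract}

\maketitle

\section{Introduction}

Khintchine inequalities compare the $L^p$-norm of a sum of independent variables with a square function of its coefficients. If the variables $x_1,\ldots,x_N$ are free and the coefficients $a_1,\ldots,a_N$ are matrices, then for $p\ge2$ the inequality reads
\begin{equation}\label{eq-khintchine}
\Big\|\sum_i x_i\otimes a_i\Big\|_p\le B_p\max\Big\{\Big\|\Big(\sum_i a_i^*a_i\Big)^{1/2}\Big\|_p,\Big\|\Big(\sum_i a_ia_i^*\Big)^{1/2}\Big\|_p\Big\}.
\end{equation}
The standard choices for the $x_i$ are a semicircular system and the generators of a free group. This paper is concerned with the smallest possible value of $B_p$ when $p$ is not an even integer.

For random signs and scalar coefficients the best constants were found for all $p$ by Haagerup \cite{haagerup81}. The version with matrix coefficients is due to Lust-Piquard and Pisier \cite{lust-piquard86,lust-piquard+pisier91}, and its constants at $p=1$ were studied by Haagerup and Musat \cite{haagerup+musat07}. In the free case, Haagerup and Pisier \cite{haagerup+pisier93} proved Inequality \eqref{eq-khintchine} for $p=\infty$ with the optimal constant $2$, and Lehner \cite{lehner99} gave an exact formula for the norm. For finite $p$ there are far-reaching generalizations, with constants that are not claimed to be optimal, cf.\ \cite{parcet+pisier05,junge+parcet+xu07}. Semicircular sums with matrix coefficients also serve as models for large classes of Gaussian random matrices \cite{bandeira+boedihardjo+vanhandel23}.

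The closest earlier result is that of Buchholz \cite{buchholz01,buchholz05}. It shows that for even integers $p$ the best constant for a semicircular system is $m_p^{1/p}$, where
\[
m_p=\frac1{2\pi}\int_{-2}^2|x|^p\sqrt{4-x^2}\,\dd x=\frac{2^p\,\Gamma\big(\frac{p+1}2\big)}{\sqrt\pi\,\Gamma\big(\frac p2+2\big)}.
\]
His proof expands the $p$-th moment as a sum over pairings and estimates each pairing separately. There is no such expansion for other exponents, and to our knowledge the best constant in \eqref{eq-khintchine} was not known for any finite non-even $p>2$.

It turns out that Buchholz's formula does not persist for all $p$. We have $m_p<2$ for $2\le p<4$, $m_4=2$, and $m_p>2$ for $p>4$, and in Theorem \ref{thm-upper} we show that the best constant is
\[
B_p=\begin{cases} 2^{1/p} & \mbox{for } 2<p\le4,\\ m_p^{1/p} & \mbox{for } 4\le p\le 8.\end{cases}
\]
For example, $B_3^3=2$ and $B_5^5=1024/(105\pi)$. The two values come from two different configurations. One is a single semicircular variable. The other is a long sum whose coefficients are boolean independent. In Theorem \ref{thm-lower} we show that, for semicircular systems, whichever of the two gives the smaller value is extremal for the reverse inequality. This holds for every $p>2$.

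Instead of moments we work with the resolvent on the imaginary axis. For self-adjoint coefficients $A_i$ we compare the semicircular sum $X=\sum s_i\otimes A_i$ with $s_1\otimes\sqrt V$, where $V=\sum A_i^2$. The main step is Theorem \ref{thm-determinant}. It bounds the difference of the regularized logarithmic determinants of these two operators from both sides by commutators of the coefficients with functions of $V$. Its lower bound settles the comparison with the semicircle law for $p\le6$, and its upper bound, which is a stability estimate for the resolvent, does so for $6\le p\le8$, see Theorem \ref{thm-semicircle}. We also obtain the cases of equality.

Section \ref{sec-boolean} deals with the constant $2$. In Section \ref{sec-constants} we pass to general coefficients and to the generators of a free group. We have not been able to determine $B_p$ for non-even $p>8$. What is missing is described in Subsection \ref{subsec-larger}.

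\section{Preliminaries}

\subsection{Free sums with matrix coefficients}

We write $\tr$ for the unnormalized trace on the algebra $M_n$ of complex $n\times n$ matrices, and equip $M_n$ with the inner product $\langle x,y\rangle=\tr x^*y$ and its norm $\|\cdot\|_2$. For a von Neumann algebra $\mathcal N$ with a faithful normal tracial state $\tau$, we set
\[
E=\tau\otimes{\rm id}:\mathcal N\otimes M_n\to M_n,\qquad \varphi=\tr\circ E,\qquad \|Y\|_p=\varphi\big(|Y|^p\big)^{1/p}.
\]

We consider four systems of free variables, cf.\ \cite{voiculescu+dykema+nica92}: semicircular variables $s_i$ and circular variables $c_i$ of variance one, Haar unitaries $u_i$, i.e.\ the generators of a free group, and symmetries $\varepsilon_i$, i.e.\ self-adjoint unitaries of trace zero.

The two self-adjoint systems have the following standard models. Let $W$ be the set of finite words in the letters $1,\ldots,N$, and let $W'\subseteq W$ consist of the words in which adjacent letters are distinct. On $\ell^2(W)$ we take $s_i=\ell_i+\ell_i^*$, where $\ell_i\delta_w=\delta_{iw}$. On $\ell^2(W')$ we let $\varepsilon_i$ exchange $\delta_w$ and $\delta_{iw}$ for every word $w$ that does not begin with $i$. In both cases $\tau$ is the vector state of the empty word $\Omega$.

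Until Subsection \ref{subsec-general}, $A_1,\ldots,A_N\in M_n$ are self-adjoint and
\[
X=\sum_{i=1}^Nx_i\otimes A_i,\qquad \eta(y)=\sum_{i=1}^NA_iyA_i,\qquad V=\eta(1)=E(X^2),
\]
where $x_i=s_i$ unless we say that $x_i=\varepsilon_i$. The map $\eta$ preserves positivity and satisfies $\tr x\eta(y)=\tr\eta(x)y$. For $u\ge0$ we set
\[
g=g(u)=E\big((1+uX^2)^{-1}\big).
\]
This matrix is positive definite and satisfies $g\le1$.

\subsection{The resolvent}

The following equations are well known, cf.\ \cite{speicher98,lehner99}. We include the short proof, in which $X$ is viewed as a sum of branches glued together at the empty word. For scalar coefficients this is the decomposition of a free sum into boolean independent summands, see \cite{lenczewski07,franz09}.

\begin{proposition}\label{prop-resolvent}
Let $u>0$.
\begin{itemize}
\item[(i)] If $x_i=s_i$, then
\begin{equation}\label{eq-dyson}
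g^{-1}=1+u\eta(g).
\end{equation}
\item[(ii)] If $x_i=\varepsilon_i$, then $g^{-1}=1+u\sum_iA_ig_iA_i$ with matrices $g_i\ge g$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $H_0=\Omega\otimes\mathbb C^n$, and let $H_i$ be the closed span of the spaces $\delta_w\otimes\mathbb C^n$ for the words $w$ that end with $i$. Denote by $X_i$ the compression of $X$ to $H_i$. Apart from the $X_i$, the only non-zero blocks of $X$ are the matrices $A_i$, which connect $H_0$ with $\delta_i\otimes\mathbb C^n$. For non-real $z$, let $G$ be the block of $(z-X)^{-1}$ at $\Omega$ and $G_i$ the block of $(z-X_i)^{-1}$ at $\delta_i$. The Schur complement formula gives
\[
G^{-1}=z-\sum_iA_iG_iA_i.
\]
In case (i), erasing the last letter identifies $X_i$ with $X$, so $G_i=G$. In case (ii) it identifies $X_i$ with the compression of $X$ to the orthogonal complement of $H_i$, so $G_i^{-1}=z-\sum_{j\ne i}A_jG_jA_j$.

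Now choose $z$ with $z^2=-1/u$. The operators $X$ and $X_i$ anticommute with the parity of the word length. Hence $G=g/z$ and $G_i=g_i/z$, where $g_i$ is the block of $(1+uX_i^2)^{-1}$ at $\delta_i$, which is positive definite. This gives both equations. In case (ii) it also gives $g_i^{-1}=g^{-1}-uA_ig_iA_i\le g^{-1}$, i.e.\ $g_i\ge g$.
\end{proof}

Expanding Equation \eqref{eq-dyson}, in the form $g=1-ug\eta(g)$, in powers of $u$, we get
\begin{equation}\label{eq-recursion}
E(X^{2k+2})=\sum_{j=0}^kE(X^{2j})\,\eta\big(E(X^{2k-2j})\big).
\end{equation}
In particular $E(X^4)=V^2+\eta(V)$, and
\begin{equation}\label{eq-moments}
\varphi(X^2)=\tr V,\quad \varphi(X^4)=2\tr V^2,\quad \varphi(X^6)=2\tr V^3+3\tr V\eta(V).
\end{equation}

\subsection{Two results from the literature}

The next two theorems are used only in Proposition \ref{prop-symmetries}.

\begin{theorem}\cite{heinavaara25}\label{thm-heinavaara}
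Let $Z$ and $B$ be self-adjoint matrices and $p>0$. Then there exists a positive measure $\mu$ on $\mathbb R^2$ such that $\tr|Z+yB|^p=\int|a+yb|^p\,\dd\mu(a,b)$ for all $y\in\mathbb R$.
\end{theorem}

\begin{theorem}\cite{voiculescu91}\label{thm-voiculescu}
Let $\mu$ be a compactly supported probability measure on $\mathbb R$. Let $D_1,\ldots,D_N$ be diagonal $M\times M$ matrices whose diagonal entries have law $\mu$, and let $U_1,\ldots,U_N$ be Haar distributed unitary $M\times M$ matrices, all these entries and unitaries being independent. Then, as $M\to\infty$, the expected normalized traces of words in the $U_iD_iU_i^*$ converge to the joint moments of $N$ free variables with law $\mu$.
\end{theorem}

\section{Comparison with the Semicircle Law}\label{sec-semicircle}

In this section we compare $X=\sum s_i\otimes A_i$ with $X_0=s_1\otimes\sqrt V$. Note that $\varphi(|X_0|^p)=m_p\tr V^{p/2}$.

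\begin{definition}
For $u\ge0$ we set
\[
\Lambda(u)=\tfrac12\varphi\big(\log(1+uX^2)\big),\qquad \Lambda_0(u)=\tfrac12\varphi\big(\log(1+uX_0^2)\big),
\]
and $\Delta(u)=\Lambda_0(u)-\Lambda(u)$. The {\em energy} of a self-adjoint matrix $y$ is
\[
\mathcal E(y)=\tr Vy^2-\tr y\eta(y)=\frac12\sum_i\big\|[A_i,y]\big\|_2^2.
\]
\end{definition}

Fix an orthonormal basis $e_1,\ldots,e_n$ with $Ve_k=v_ke_k$, and let
\[
w_{kl}=w_{lk}=\sum_i|\langle e_k,A_ie_l\rangle|^2.
\]
For a real function $f$ we then have
\begin{equation}\label{eq-energy}
\mathcal E\big(f(V)\big)=\frac12\sum_{k,l}w_{kl}\big(f(v_k)-f(v_l)\big)^2.
\end{equation}
Since $m_2=1$, $m_4=2$, and $m_6=5$, Equation \eqref{eq-moments} can be written as
\begin{equation}\label{eq-moment-differences}
\varphi(X_0^2)=\varphi(X^2),\quad \varphi(X_0^4)=\varphi(X^4),\quad \varphi(X_0^6)=\varphi(X^6)+3\mathcal E(V).
\end{equation}
The counterpart of $g$ for $X_0$ is
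\[
h=h(u)=c(uV),\qquad\mbox{where}\quad c(t)=\frac2{1+\sqrt{1+4t}}.
\]
It is positive definite, commutes with $V$, and satisfies $h\le1$ and
\begin{equation}\label{eq-scalar-dyson}
h^{-1}=1+uVh.
\end{equation}

\subsection{A variational formula}

For positive definite $y\in M_n$ let
\[
\Phi_u(y)=\tr(y-1-\log y)+\frac u2\tr y\eta(y).
\]
For variance profiles this functional appears in the work of Ajanki, Erd\H os, and Kr\"uger \cite{ajanki+erdos+kruger19}. Part (ii) of the next proposition is a regularized version of the formula of Mai and Speicher \cite{mai+speicher24} for the Fuglede--Kadison determinant of $X$. The convexity behind part (i) is familiar from operator scaling, cf.\ \cite{allen-zhu+al18}.

\begin{proposition}\label{prop-variational}
Let $u\ge0$.
\begin{itemize}
\item[(i)] If $y$ and $y'$ are positive definite and $\rho=y^{-1/2}y'y^{-1/2}$, then
\[
\Phi_u(y')\ge\Phi_u(y)+\tr\Big(\big(1-y^{-1}+u\eta(y)\big)\,y^{1/2}(\log\rho)y^{1/2}\Big).
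\]
\item[(ii)] We have $\Lambda(u)=\Phi_u(g)=\min_y\Phi_u(y)$.
\item[(iii)] We have $\Lambda_0(u)=\Phi_u(h)+\frac u2\mathcal E(h)$.
\end{itemize}
\end{proposition}
\begin{proof}
The gradient of $\Phi_u$ at $y$ is $1-y^{-1}+u\eta(y)$. Set $y_t=y^{1/2}\rho^ty^{1/2}$. Then $y_t=\sum_j\rho_j^tQ_j$, where the $\rho_j>0$ are the eigenvalues of $\rho$ and the $Q_j$ are positive semidefinite. The functions $\tr y_t$ and
\[
\tr y_t\eta(y_t)=\sum_{j,j'}(\rho_j\rho_{j'})^t\tr Q_j\eta(Q_{j'})
\]
are sums of exponentials with non-negative coefficients, and $\tr\log y_t=\log\det y_t$ is affine in $t$. So $t\mapsto\Phi_u(y_t)$ is convex. Comparing its value at $t=1$ with its tangent at $t=0$ gives (i).

By Equation \eqref{eq-dyson} the gradient of $\Phi_u$ vanishes at $g$, so $g$ is a minimizer by (i). For the same reason
\[
\frac{\dd}{\dd u}\Phi_u\big(g(u)\big)=\frac12\tr g\eta(g)=\frac1{2u}\tr(1-g)=\frac12\varphi\Big(\frac{X^2}{1+uX^2}\Big)=\Lambda'(u)
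\]
for $u>0$. Since $\Phi_0(g(0))=0=\Lambda(0)$, this proves (ii).

Applying (ii) with $n=N=1$ and $A_1=\sqrt{v_k}$, and summing over $k$, we get $\Lambda_0(u)=\tr(h-1-\log h)+\frac u2\tr Vh^2$. This is (iii).
\end{proof}

\subsection{Stability of the resolvent}

To bound $\Delta$ from above we have to show that $h$ is almost a minimizer of $\Phi_u$. By Equation \eqref{eq-scalar-dyson}, the gradient of $\Phi_u$ at $h$ is $-uT$, where
\[
T=Vh-\eta(h).
\]
We first estimate this matrix.

\begin{lemma}\label{lem-gradient}
With $h_k=c(uv_k)$ we have
\[
\|T\|_2^2\le\frac12\sum_{k,l}w_{kl}(v_k+v_l)(h_k-h_l)^2.
\]
\end{lemma}
\begin{proof}
Let $D_i=[A_i,h]$, so that $T=\sum_iA_iD_i$. Since $h$ commutes with $V$, the matrix $T$ is self-adjoint. By the Cauchy--Schwarz inequality,
\[
\|T\|_2^2=\tr T^2=\sum_{i,j}\tr\big((D_iA_j)(D_jA_i)\big)\le\sum_{i,j}\|D_iA_j\|_2^2=\sum_i\tr D_iVD_i^*.
\]
The last sum equals $\sum_{k,l}w_{kl}v_l(h_k-h_l)^2$, and $w_{kl}$ is symmetric.
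\end{proof}

The quadratic form $e\mapsto\tr e\eta(e)$ can be negative. The next lemma controls it by a mixture of a bound coming from $g$ and a bound coming from $V$.

\begin{lemma}\label{lem-mixed}
Let $u>0$, and let $\alpha,\beta\in M_n$ be positive definite with $u\eta(\alpha^{-1})\le\alpha$ and $uV\le\beta^2$. Then
\[
u\,|\tr e\eta(e)|\le\tr(e\alpha e\beta)
\]
for every self-adjoint $e\in M_n$.
\end{lemma}
\begin{proof}
We regard $K=u\eta$ as a self-adjoint operator on the Hilbert space $M_n$. For a positive definite matrix $\gamma$, let $P_\gamma$ be the positive definite operator $x\mapsto\gamma x\gamma$.

We claim first that $\pm K\le P_\alpha$. Indeed, for $x\in M_n$,
\begin{align*}
|\langle x,Kx\rangle|&=u\Big|\sum_i\big\langle\alpha^{-1/2}A_ix\alpha^{1/2},\alpha^{1/2}xA_i\alpha^{-1/2}\big\rangle\Big|\\
&\le u\big(\tr\alpha x^*\eta(\alpha^{-1})x\big)^{1/2}\big(\tr\alpha x\eta(\alpha^{-1})x^*\big)^{1/2}\le\langle x,P_\alpha x\rangle.
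\end{align*}

Next we claim that $\pm K\le P_\beta$. Let $L$ and $R$ be left and right multiplication by $\beta$. These are commuting positive definite operators with $LR=P_\beta$. For $x,y\in M_n$ we have
\[
|\langle y,Kx\rangle|=u\Big|\sum_i\langle A_iy,xA_i\rangle\Big|\le u(\tr y^*Vy)^{1/2}(\tr xVx^*)^{1/2}\le\|Ly\|_2\|Rx\|_2,
\]
so $L^{-1}KR^{-1}$ is a contraction. Conjugating it by $L^{1/2}R^{-1/2}$ gives the self-adjoint operator $P_\beta^{-1/2}KP_\beta^{-1/2}$. The latter therefore has spectral radius, and hence norm, at most one, as claimed.

Now let $\gamma=\alpha^{-1/2}\beta\alpha^{-1/2}$ and
\[
\tilde K=P_\alpha^{-1/2}KP_\alpha^{-1/2},\qquad P=P_\alpha^{-1/2}P_\beta P_\alpha^{-1/2}=P_\gamma.
\]
The two claims say that $\tilde K$ and $P^{-1/2}\tilde KP^{-1/2}$ are contractions. The square of the self-adjoint operator $P^{-1/4}\tilde KP^{-1/4}$ equals
\[
P^{1/4}\big(P^{-1/2}\tilde KP^{-1/2}\big)\tilde KP^{-1/4},
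\]
which is similar to a contraction. Hence $\pm\tilde K\le P^{1/2}$. Evaluating this at the self-adjoint matrix $x=\alpha^{1/2}e\alpha^{1/2}$, we get
\[
u\,|\tr e\eta(e)|\le\tr\big(x\gamma^{1/2}x\gamma^{1/2}\big)\le\tr(x^2\gamma)=\tr(e\alpha e\beta).
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-stability}
For $u>0$ we have $\Phi_u(h)-\Phi_u(g)\le2u^2\|T\|_2^2$.
\end{proposition}
\begin{proof}
Let $e=g-h$ and $Q=\tr(eg^{-1}e)$. Subtracting Equation \eqref{eq-scalar-dyson} from Equation \eqref{eq-dyson} gives
\[
-g^{-1}eh^{-1}=g^{-1}-h^{-1}=u\eta(e)-uT,
\]
and therefore
\[
u\tr eT=\tr(eg^{-1}eh^{-1})+u\tr e\eta(e).
\]
We apply Lemma \ref{lem-mixed} with $\alpha=g^{-1}$ and $\beta=h^{-1}-\frac12$. Its hypotheses hold, because $u\eta(g)=g^{-1}-1$ and $\beta^2=uV+\frac14$. We obtain
\[
u\tr eT\ge\tr\big(eg^{-1}e(h^{-1}-\beta)\big)=\tfrac12Q.
\]
Since $g\le1$, we have $\|e\|_2^2\le Q$, and so
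\begin{equation}\label{eq-Q}
\sqrt Q\le2u\|T\|_2.
\end{equation}

Let $\rho=h^{-1/2}gh^{-1/2}$ and $Y=h^{1/2}(\log\rho)h^{1/2}$. Then $e=h^{1/2}(\rho-1)h^{1/2}$. Using $h\le1$ and the elementary inequality $(\log t)^2\le(t-1)^2/t$ for $t>0$, we get
\[
\|Y\|_2^2\le\tr\big(h(\log\rho)^2\big)\le\tr\big(h(\rho-1)^2\rho^{-1}\big)=Q.
\]
Proposition \ref{prop-variational}(i) with $y=h$ and $y'=g$, together with Inequality \eqref{eq-Q}, now yields
\[
\Phi_u(h)-\Phi_u(g)\le u\tr TY\le u\|T\|_2\sqrt Q\le2u^2\|T\|_2^2.
\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-determinant}
For all $u>0$ we have
\[
\frac u2\,\mathcal E\big(c(uV)\big)\le\Delta(u)\le\frac{u^3}2\,\mathcal E(V).
\]
If $\mathcal E(V)>0$, then $0<\Delta(u)<\frac{u^3}2\mathcal E(V)$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop-variational},
\[
\Delta(u)=\frac u2\mathcal E(h)+\Phi_u(h)-\Phi_u(g)\ge\frac u2\mathcal E(h).
\]
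This is the lower bound. Since $c$ is injective, Equation \eqref{eq-energy} shows that it is positive if $\mathcal E(V)>0$.

Set $t_k=uv_k$. By Proposition \ref{prop-stability}, Lemma \ref{lem-gradient}, and Equation \eqref{eq-energy},
\[
\Delta(u)\le\frac u4\sum_{k,l}w_{kl}(1+4t_k+4t_l)(h_k-h_l)^2,
\]
whereas $\frac{u^3}2\mathcal E(V)=\frac u4\sum_{k,l}w_{kl}(t_k-t_l)^2$. It is therefore enough to show that
\begin{equation}\label{eq-scalar}
(1+4t_k+4t_l)(h_k-h_l)^2<(t_k-t_l)^2\qquad\mbox{if }t_k\ne t_l.
\end{equation}
Write $h_k=1/(1+\xi)$ and $h_l=1/(1+\zeta)$ with $\xi,\zeta\ge0$, $\xi\ne\zeta$. By Equation \eqref{eq-scalar-dyson} we have $t_k=\xi+\xi^2$ and $t_l=\zeta+\zeta^2$. Hence
\begin{align*}
\Big(\frac{t_k-t_l}{h_k-h_l}\Big)^2&=(1+\xi)^2(1+\zeta)^2(1+\xi+\zeta)^2\ge(1+\xi+\zeta)^4\\
&>1+4(\xi+\zeta)+4(\xi+\zeta)^2\ge1+4t_k+4t_l,
\end{align*}
which proves \eqref{eq-scalar}.
\end{proof}

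\begin{remark}
By Equation \eqref{eq-moment-differences}, $\Delta(u)=\frac{u^3}2\mathcal E(V)+O(u^4)$ as $u\to0$. Both bounds in Theorem \ref{thm-determinant} are exact to this order.
\end{remark}

\subsection{Moments of real order}

\begin{theorem}\label{thm-semicircle}
Let $X=\sum s_i\otimes A_i$. Then
\begin{align*}
\varphi\big(|X|^p\big)&\le m_p\tr V^{p/2}\qquad\mbox{for }0<p\le2\mbox{ and for }4\le p\le8,\\
\varphi\big(|X|^p\big)&\ge m_p\tr V^{p/2}\qquad\mbox{for }2\le p\le4.
\end{align*}
If $0<p<8$ and $p\ne2,4$, then equality holds if and only if $V$ commutes with every $A_i$.
\end{theorem}
\begin{proof}
For an integer $d\ge0$ and $t\ge0$ let
\[
r_d(t)=\int_0^t\frac{y^d}{1+y}\,\dd y=(-1)^d\Big(\log(1+t)+\sum_{j=1}^d\frac{(-t)^j}j\Big).
\]
Let $2d<p<2d+2$. We have $r_d(t)=O(t^{d+1})$ at zero and $r_d(t)=O(t^d\log t)$ at infinity. Hence there is a constant $0<\kappa_p<\infty$ such that
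\[
\int_0^\infty r_d(ux^2)\,u^{-p/2-1}\,\dd u=\kappa_p|x|^p
\]
for all $x\in\mathbb R$. By Tonelli's theorem,
\begin{equation}\label{eq-mellin}
\kappa_p\Big(m_p\tr V^{p/2}-\varphi\big(|X|^p\big)\Big)=\int_0^\infty\Delta_d(u)\,u^{-p/2-1}\,\dd u,
\end{equation}
where $\Delta_d(u)=\varphi\big(r_d(uX_0^2)\big)-\varphi\big(r_d(uX^2)\big)$. Equation \eqref{eq-moment-differences} gives
\[
\Delta_0=\Delta_2=2\Delta,\qquad\Delta_1=-2\Delta,\qquad\Delta_3(u)=u^3\mathcal E(V)-2\Delta(u).
\]
By Theorem \ref{thm-determinant}, all four functions vanish if $\mathcal E(V)=0$. Otherwise $\Delta_0$, $\Delta_2$, $\Delta_3$ are strictly positive and $\Delta_1$ is strictly negative. Since $\mathcal E(V)=0$ means that $V$ commutes with every $A_i$, this proves the theorem for non-even $p$. The inequalities for $p=2,4,6,8$ follow by continuity in $p$, and the case of equality for $p=6$ follows from Equation \eqref{eq-moment-differences}.
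\end{proof}

\section{Comparison with Boolean Sums}\label{sec-boolean}

We begin with the second extremal configuration. The matrices $A_i$ in the next proposition are boolean independent with respect to the state $y\mapsto y_{00}$.

\begin{proposition}\label{prop-star}
Let $p>2$, and let $x_i=s_i$ or $x_i=\varepsilon_i$. Denote by $e_{jk}$, $0\le j,k\le N$, the matrix units of $M_{N+1}$ and set $A_i=N^{-1/2}(e_{0i}+e_{i0})$. Then
\[
\lim_{N\to\infty}\frac{\varphi\big(|X|^p\big)}{\tr V^{p/2}}=2.
\]
\end{proposition}
\begin{proof}
We have $V=e_{00}+\frac1N\sum_{i=1}^Ne_{ii}$, so $\tr V^{p/2}=1+N^{1-p/2}\to1$. Let $Y=N^{-1/2}\sum_ix_i\otimes e_{i0}$. Then $X=Y+Y^*$, and $X^2$ is the orthogonal sum of $Y^*Y$ and $YY^*$. Therefore
\[
\varphi\big(|X|^p\big)=2\varphi\big((Y^*Y)^{p/2}\big)=2\tau\Big(\Big(\frac1N\sum_ix_i^2\Big)^{p/2}\Big).
\]
The operators $\frac1N\sum_ix_i^2$ have norm at most $4$ and converge to $1$ in $L^2(\tau)$, since the $x_i^2-1$ are orthogonal. So the right-hand side tends to $2$.
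\end{proof}

\begin{theorem}\label{thm-boolean}
Let $X=\sum x_i\otimes A_i$.
\begin{itemize}
\item[(i)] If $2<p\le4$, and $x_i=s_i$ or $x_i=\varepsilon_i$, then $\varphi\big(|X|^p\big)\le2\tr V^{p/2}$.
\item[(ii)] If $4\le p<\infty$ and $x_i=s_i$, then $\varphi\big(|X|^p\big)\ge2\tr V^{p/2}$.
\end{itemize}
\end{theorem}
\begin{proof}
Set $q=p/2-1>0$, and let $F$ be the image under $E$ of the spectral measure of $X^2$. For each $k$, the probability measure $\langle e_k,F(\cdot)e_k\rangle$ has mean $v_k$. Therefore Jensen's inequality shows that
\begin{equation}\label{eq-jensen}
\tr\Big(VE\big(|X|^{2q}\big)\Big)=\sum_kv_k\int\xi^q\,\langle e_k,F(\dd\xi)e_k\rangle
\end{equation}
is at most $\tr V^{p/2}$ if $q\le1$, and at least $\tr V^{p/2}$ if $q\ge1$.

(i) By continuity we may assume $q<1$. Let $u>0$ and $b=1-g\ge0$. In both cases of Proposition \ref{prop-resolvent} we have $g^{-1}-1\ge u\eta(g)$, and so
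\[
\frac1u\tr b\ge\tr g\eta(g)=\tr V-2\tr Vb+\tr b\eta(b)\ge\tr V-2\tr Vb.
\]
Since $b=E\big(uX^2(1+uX^2)^{-1}\big)$, this says that
\[
\varphi\Big(X^2\frac{uX^2}{1+uX^2}\Big)\le2\tr\Big(VE\Big(\frac{uX^2}{1+uX^2}\Big)\Big).
\]
For $\xi\ge0$, the integral $\int_0^\infty\frac{u\xi}{1+u\xi}u^{-q-1}\dd u$ is a fixed positive multiple of $\xi^q$. Integrating against $u^{-q-1}\dd u$, we get $\varphi(|X|^p)\le2\tr\big(VE(|X|^{2q})\big)\le2\tr V^{p/2}$.

(ii) The formula $\nu(I\times J)=\tr F(I)\eta\big(F(J)\big)$ defines a compactly supported positive measure on $[0,\infty)^2$, and both its marginals equal $\tr VF(\cdot)$. By Equation \eqref{eq-recursion},
\[
\varphi\big(f(X^2)\big)=\iint\frac{f(\xi)-f(\zeta)}{\xi-\zeta}\,\dd\nu(\xi,\zeta)
\]
for all polynomials $f$ with $f(0)=0$, where the quotient is read as $f'(\xi)$ on the diagonal. By uniform approximation of $f'$ this extends to $f(\xi)=\xi^{q+1}$. For $q\ge1$ and distinct $\xi,\zeta>0$ we have
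\[
\frac{\xi^{q+1}-\zeta^{q+1}}{\xi-\zeta}=\xi^q+\zeta^q+\xi\zeta\,\frac{\xi^{q-1}-\zeta^{q-1}}{\xi-\zeta}\ge\xi^q+\zeta^q,
\]
and by continuity the inequality holds for all $\xi,\zeta\ge0$. Hence $\varphi(|X|^p)$ is at least twice the quantity in Equation \eqref{eq-jensen}, and thus at least $2\tr V^{p/2}$.
\end{proof}

\section{The Best Constants}\label{sec-constants}

\subsection{Free symmetries}

For $p\ge4$ we compare free symmetries with semicircular variables. The scalar convexity used in the proof goes back to Eaton \cite{eaton70}. For comparisons of this kind between free convolutions of scalar laws, see \cite{soong26}.

\begin{proposition}\label{prop-symmetries}
For $p\ge3$ we have
\[
\Big\|\sum_i\varepsilon_i\otimes A_i\Big\|_p\le\Big\|\sum_is_i\otimes A_i\Big\|_p.
\]
\end{proposition}
\begin{proof}
Let $f(x)=|x|^p$, so that $f''$ is convex. For real $a,b$ and $t>0$,
\[
\frac{\dd}{\dd t}\Big(f(a+\sqrt tb)+f(a-\sqrt tb)\Big)=\frac{b^2}2\int_{-1}^1f''(a+\theta\sqrt tb)\,\dd\theta,
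\]
and this is non-decreasing in $t$. By Theorem \ref{thm-heinavaara}, the function
\[
\psi(t)=\tfrac12\tr|Z+\sqrt tB|^p+\tfrac12\tr|Z-\sqrt tB|^p
\]
is therefore convex on $[0,\infty)$ for all self-adjoint matrices $Z$ and $B$. If $y$ is a classical random variable with the standard semicircle law and $y'$ is a random sign, then Jensen's inequality gives
\begin{equation}\label{eq-replacement}
\mathbb E\tr|Z+y'B|^p=\psi(1)\le\mathbb E\,\psi(y^2)=\mathbb E\tr|Z+yB|^p.
\end{equation}

Now consider the matrix $X_M=\sum_iU_iD_iU_i^*\otimes A_i$, with the notation of Theorem \ref{thm-voiculescu}. As a function of a single diagonal entry $y$ of one of the $D_i$, it has the form $Z+yB$ with $Z$ and $B$ self-adjoint. By Inequality \eqref{eq-replacement}, replacing random signs by semicircle distributed entries, one at a time, does not decrease $\frac1M\mathbb E\tr|X_M|^p$. For both choices of entries the norms of the $X_M$ are uniformly bounded. So we can approximate $f$ by polynomials and let $M\to\infty$.
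\end{proof}

\subsection{General coefficients}\label{subsec-general}

For arbitrary $a_1,\ldots,a_N\in M_n$ we denote the column and row norms by
\[
C_p(a)=\Big(\tr\Big(\sum_ia_i^*a_i\Big)^{p/2}\Big)^{1/p},\qquad R_p(a)=\Big(\tr\Big(\sum_ia_ia_i^*\Big)^{p/2}\Big)^{1/p}.
\]
The following standard observation reduces the four systems to two.

\begin{lemma}\label{lem-reduction}
For all $p>0$ we have
\[
\Big\|\sum_ic_i\otimes a_i\Big\|_p=\Big\|\sum_is_i\otimes a_i\Big\|_p,\qquad\Big\|\sum_iu_i\otimes a_i\Big\|_p=\Big\|\sum_i\varepsilon_i\otimes a_i\Big\|_p.
\]
\end{lemma}
\begin{proof}
Let $Y=\sum x_i\otimes a_i$. The distribution of $Y^*Y$ depends on the $x_i$ only through the alternating moments $\tau(x_{i_1}^*x_{i_2}\cdots x_{i_{2k-1}}^*x_{i_{2k}})$. For the $s_i$, such a moment counts the non-crossing pairings that match equal indices. The same holds for the $c_i$, since a non-crossing pairing always matches an odd position with an even one. For both the $u_i$ and the $\varepsilon_i$, the moment is one if the word $i_1\cdots i_{2k}$ can be erased by successively deleting pairs of equal adjacent letters, and zero otherwise. Here we use that each deletion preserves the alternation of the stars.
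\end{proof}

\begin{theorem}\label{thm-upper}
Let $2<p\le8$, and let $(x_i)$ be any of the systems $(s_i)$, $(c_i)$, $(u_i)$, $(\varepsilon_i)$. Then
\[
\Big\|\sum_ix_i\otimes a_i\Big\|_p^p\le\max\{2,m_p\}\,\frac{C_p(a)^p+R_p(a)^p}2
\]
for all $N,n\ge1$ and $a_1,\ldots,a_N\in M_n$. For each of the four systems, the smallest constant for which Inequality \eqref{eq-khintchine} holds for all $N$ and $n$ is
\[
B_p=\max\{2,m_p\}^{1/p}.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem-reduction} we may take $x_i=s_i$ or $x_i=\varepsilon_i$. Set
\[
A_i=\begin{pmatrix}0&a_i\\a_i^*&0\end{pmatrix},\qquad\mbox{so that}\quad V=\begin{pmatrix}\sum a_ia_i^*&0\\0&\sum a_i^*a_i\end{pmatrix}.
\]
Then
\begin{equation}\label{eq-dilation}
\varphi\big(|X|^p\big)=2\Big\|\sum_ix_i\otimes a_i\Big\|_p^p,\qquad\tr V^{p/2}=C_p(a)^p+R_p(a)^p.
\end{equation}
The inequality follows from Theorem \ref{thm-boolean}(i) if $p\le4$, and from Theorem \ref{thm-semicircle} and Proposition \ref{prop-symmetries} if $p\ge4$. It implies $B_p^p\le\max\{2,m_p\}$.

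For self-adjoint coefficients $a_i$, both $C_p(a)^p$ and $R_p(a)^p$ equal $\tr(\sum a_i^2)^{p/2}$. Hence Proposition \ref{prop-star} gives $B_p^p\ge2$. Finally take $n=1$ and $a_i=N^{-1/2}$. The sum $N^{-1/2}\sum s_i$ is a standard semicircular variable. By the free central limit theorem \cite{voiculescu+dykema+nica92}, all moments of $N^{-1/2}\sum\varepsilon_i$ converge to those of the semicircle law, and hence so does its absolute moment of order $p$. Thus $B_p^p\ge m_p$ in both cases.
\end{proof}

\begin{theorem}\label{thm-lower}
Let $(x_i)$ be one of the systems $(s_i)$, $(c_i)$, and let $a_1,\ldots,a_N\in M_n$. Then
\begin{align*}
\Big\|\sum_ix_i\otimes a_i\Big\|_p^p&\ge\min\{2,m_p\}\,\frac{C_p(a)^p+R_p(a)^p}2&&\mbox{for }2<p<\infty,\\
\Big\|\sum_ix_i\otimes a_i\Big\|_p^p&\le m_p\,\frac{C_p(a)^p+R_p(a)^p}2&&\mbox{for }0<p\le2.
\end{align*}
Both constants are the best possible ones that do not depend on $N$ and $n$.
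\end{theorem}
\begin{proof}
By Lemma \ref{lem-reduction} and Equation \eqref{eq-dilation}, the inequalities follow from Theorem \ref{thm-semicircle} for $p\le4$ and from Theorem \ref{thm-boolean}(ii) for $p\ge4$. The constant $m_p$ is attained for $N=n=1$, and the constant $2$ is approached by the coefficients of Proposition \ref{prop-star}.
\end{proof}

\subsection{Larger exponents}\label{subsec-larger}

We expect that $B_p=m_p^{1/p}$ for all $p\ge4$, but for $p>8$ this is established only for the even integers, by \cite{buchholz01}. Proposition \ref{prop-symmetries} and Lemma \ref{lem-reduction} are valid in this range, so the question is again the same for all four systems. By Equation \eqref{eq-mellin}, it would be settled for $2d<p<2d+2$ by the inequality $\Delta_d\ge0$. In other words, it would suffice to show that the remainders of the Taylor expansion of $\Delta$ at the origin alternate in sign on the whole positive half-line. Theorem \ref{thm-determinant} gives this for $d=2$ and $d=3$. We do not know whether it holds for $d\ge4$.

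\end{document}
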